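\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\Po}{\mathrm{Po}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Unit acquisition in the random graph process]{The Unit Acquisition Number Throughout the Random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place one unit of weight on every vertex of a graph $G$, and allow a vertex to pass a unit to any neighbour that is at least as heavy. The unit acquisition number $a_u(G)$ is the least number of vertices on which the weight can be gathered. Georgiou, Kundu and Pra\l{}at proved that in the random graph process it equals $1$ as soon as the graph is connected. We follow $a_u$ through the whole process. Asymptotically almost surely, at every step, its excess over the number of components is within a constant factor of the number of pendant paths of length three, and after $(1/8+\eps)n\ln n$ steps the two are equal. In particular, the weight of the giant component can be gathered on one vertex once the last such path disappears, which takes only a third of the edges needed for connectivity. For large constant average degree $d$, we obtain an expansion of $a_u/n$ to all orders in $e^{-d}$.
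\end{abstract}

\maketitle

\section{Introduction}

Many communication problems on networks, such as broadcasting and gossiping~\cite{HHL}, ask how information can be spread. Acquisition problems ask instead how it can be collected, when a smaller holding may be merged into a larger one but never the other way round.

Every vertex of a graph $G$ starts with weight $1$. If $uv$ is an edge, $u$ has positive weight, and $v$ is at least as heavy as $u$, then a \textbf{unit acquisition move} may take one unit from $u$ to $v$. The \textbf{unit acquisition number} $a_u(G)$ is the smallest number of vertices of positive weight that a sequence of such moves can leave. If a move must take all the weight of $u$, we get the \textbf{total acquisition number} $a_t(G)$. If it may take any positive real amount, we get the \textbf{fractional acquisition number} $a_f(G)$. All three are at least $c(G)$, the number of components of $G$.

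\medskip

\noindent\textbf{Example:} A tree of diameter at most $3$ has $a_u=1$: the leaves move to the at most two inner vertices, and then the lighter of these moves to the heavier. Hence $a_u=1$ for every connected graph on at most four vertices, and for every tree on five vertices other than the path $P_5$. On the other hand, $a_u(P_5)=2$, since the first move involving the middle vertex separates the weight into two parts for good. The same obstruction occurs in larger graphs. A \textbf{tail} is a path $xyzw$ with
\[
\deg(x)=1,\qquad \deg(y)=\deg(z)=2,\qquad \deg(w)\ge 2 .
\]
A tail is determined by its leaf $x$. We write $t(G)$ for the number of tails, so $t(P_5)=2$.

\medskip

Acquisition numbers go back to Lampert and Slater~\cite{LS}. Wenger~\cite{W} showed that $a_f(G)=1$ for every connected graph that is not a path or a cycle. Johnson, Raleigh, Wenger and West~\cite{JRWW} studied $a_u$. They showed that cuts consisting of vertices of degree $2$ obstruct acquisition, and they constructed arbitrarily large trees of maximum degree $5$ with $a_u=1$. We use both ideas.

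We work with two standard models. In the \textbf{binomial random graph} $\G(n,p)$, each pair from $[n]$ is an edge with probability $p$, independently. The \textbf{random graph process} $(\G(n,m))_{m=0}^N$, where $N=\binom n2$, inserts all pairs one at a time in a uniformly random order. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$.

Bal, Bennett, Dudek and Pra\l{}at~\cite{BBDP} proved that $p=\log_2 n/n$ is a sharp threshold for $a_t(\G(n,p))=1$; see~\cite{IMP} for random geometric graphs. The work closest to ours is that of Georgiou, Kundu and Pra\l{}at~\cite{GKP}. They proved that a.a.s.\ $a_u(\G(n,M))=1$, where $M\sim\frac12 n\ln n$ is the step at which the process becomes connected. In their protocol, each vertex of a tree of height about $\ln n/\ln\ln n$ is raised to its level using only its own neighbours, which requires large degrees.

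\medskip

Our main result covers every step of the process. It shows that the trivial bound $a_u\ge c$ is attained precisely when there is no tail, and that tails also govern the size of the excess.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$, and for each $\eps\in(0,1)$ a constant $d_0$, such that a.a.s.\ the following hold simultaneously for all $0\le m\le N$, where $G=\G(n,m)$ and $d=2m/n$.
\begin{enumerate}
\item $\frac12\,t(G)\le a_u(G)-c(G)\le C\,t(G)$.
\item If $d\ge d_0$, then $|a_u(G)-c(G)-t(G)|\le n e^{-(4-\eps)d}$.
\item If $m\ge(\frac18+\eps)n\ln n$, then $a_u(G)=c(G)+t(G)$, and the largest component of $G$ has unit acquisition number $1+t(G)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hit}
A.a.s.\ $a_u(\G(n,m))>c(\G(n,m))$ if and only if $M_1\le m<M_2$, where $M_1$ is the step at which the first path on five vertices appears and $M_2$ is the step at which the last tail disappears. For fixed $\xi\in\mathbb R$, let
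\[
p=\frac{\frac13\ln n+\ln\ln n+\xi}{n},
\]
and let $\mathcal C$ be the largest component of $\G(n,p)$. Then $a_u(\mathcal C)-1$ converges in distribution to a Poisson variable with mean $e^{-3\xi}/27$, and $\Pr(M_2\le pn^2/2)\to\exp(-e^{-3\xi}/27)$.
\end{corollary}

Since a.a.s.\ $M_2\sim M/3$, this contains the theorem of~\cite{GKP}.

Parts (ii) and (iii) are one case of a formula that can be made as precise as we wish. Fix $\ell\in\N$ and call a vertex \textbf{small} if its degree is at most $\ell$. Link two small vertices if their distance is at most $2$, and call the resulting connected classes \textbf{clusters}. The \textbf{pattern} of a cluster $Q$ is the graph formed by $Q$ and all edges meeting $Q$. Its vertices outside $Q$ are called \textbf{free}. A \textbf{play} on the pattern starts with all weights equal to $1$. Each of its steps is a unit acquisition move, or adds a unit to a free vertex of positive weight, or removes a unit from a free vertex of weight at least $2$. The \textbf{cost} of $Q$ is the least number of vertices of $Q$ left with positive weight by a play. Let $\Lambda_{s,\ell}(G)$ be the total cost of the clusters with at most $s$ vertices. This is a weighted count of finitely many local configurations.

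\begin{theorem}\label{thm:local}
For each $s\in\N$ there is $\ell\in\N$ with the following property. For each $\eps\in(0,1)$ there is $d_0$ such that a.a.s., for all $m$ with $d=2m/n\ge d_0$, the graph $G=\G(n,m)$ satisfies
\[
\Lambda_{s,\ell}(G)\le a_u(G)\le \Lambda_{s,\ell}(G)+1+ne^{-(s+1-\eps)d}.
\]
\end{theorem}

Thus for any fixed $\delta>0$, a local count determines $a_u(\G(n,m))$ to within $1$ for all $m\ge\delta n\ln n$. For constant average degree we get the following.

\begin{corollary}\label{cor:exp}
There are polynomials $\pi_1,\pi_2,\ldots$ such that, for each $s\in\N$ and each fixed $d$ that is sufficiently large in terms of $s$, a.a.s.
\[
\Big|\frac{a_u(\G(n,d/n))}{n}-\sum_{j=1}^s \pi_j(d)e^{-jd}\Big|\le e^{-(s+1/2)d}.
\]
The first three are $\pi_1(d)=1$, $\pi_2(d)=d/2$ and $\pi_3(d)=d^3+d^2/2$.
\end{corollary}

The expansion is an asymptotic one. We do not prove that $a_u(\G(n,d/n))/n$ converges for a fixed $d>1$, and we leave this question open.

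Section~\ref{sec:prep} collects our tools and the properties of the process that we need. Section~\ref{sec:proof} gives the acquisition arguments, which are deterministic, and deduces the results above.

\section{Notation and Preliminaries}\label{sec:prep}

\subsection{Notation and Convention}

Throughout, $d=2m/n$ when $\G(n,m)$ is under discussion, and $n$ is large. A vertex of weight $0$ is \textbf{empty}. An empty vertex takes part in no further move. Adding edges to a graph cannot increase $a_u$.

Give the pairs from $[n]$ independent labels, uniform on $[0,n]$, and let $H_\tau$ be the graph of the pairs with label at most $\tau$. Then $H_\tau$ is distributed as $\G(n,\tau/n)$, and the order of the labels generates the random graph process. To treat all steps at once we use the \textbf{checkpoints}
\[
\ldots,\tfrac14,\tfrac12,1,2,3,\ldots,
\]
denoted by $(\tau_i)_{i\in\mathbb Z}$ in increasing order. Note that $\tau_{i+1}\le\min\{2\tau_i,\tau_i+1\}$.

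\subsection{Chernoff's Bound and Other Tools}

Let $X$ be binomial with mean $\mu$. Chernoff's bound (see~\cite{JLR}) states that $\Pr(X\ge a)$ for $a\ge\mu$, and $\Pr(X\le a)$ for $0<a\le\mu$, are at most $e^{-\mu}(e\mu/a)^a$. In particular, $\Pr(|X-\mu|\ge\delta\mu)\le2e^{-\delta^2\mu/3}$ for $0<\delta\le1$.

It follows that a.a.s.\ $H_\tau$ has $(1+O(n^{-1/4}))\tau n/2$ edges for each of the $O(\ln n)$ checkpoints $\tau\in[n^{-1/4},3\ln n]$. Hence a.a.s., for all $m$ with $n^{-0.24}\le d\le2\ln n$,
\begin{equation}\label{eq:sandwich}
\tau_i\le d<\tau_{i+1}\quad\Longrightarrow\quad H_{\tau_{i-1}}\subseteq\G(n,m)\subseteq H_{\tau_{i+2}}.
\end{equation}

We use the Lov\'asz Local Lemma in its symmetric form (see~\cite{AS}). If each of finitely many events has probability at most $q$ and is mutually independent of all but at most $D$ of the others, and $eq(D+1)\le1$, then with positive probability none occurs.

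We also use the \textbf{local convergence} of sparse random graphs (see~\cite{vdH}). Fix $\tau'\le\tau$, and mark the edges of $H_\tau$ that lie in $H_{\tau'}$. Let $f(v)$ be a bounded function of the isomorphism type of the marked ball of a fixed radius around $v$ in $H_\tau$. Then $n^{-1}\sum_v f(v)$ converges, in probability and in mean, to the expectation of $f$ at the root of a Galton--Watson tree with $\Po(\tau)$ offspring whose edges are marked independently with probability $\tau'/\tau$.

The last tool is a version, with prescribed roots, of the tree embedding theorem of Friedman and Pippenger~\cite{FP}. We include their argument in the form we need.

\begin{lemma}\label{lem:FP}
Let $S,W$ be disjoint sets of vertices of a graph, let $b\in\N$, and let $\Gamma(X)$ be the set of vertices of $W$ with a neighbour in $X$. Suppose that $|\Gamma(X)|\ge5|X|$ for all $X\subseteq S\cup W$ with $|X|\le2b$. Let $(T_v)_{v\in S}$ be rooted trees, with at most $b$ non-root vertices in total, in which every vertex has at most four children. Then the graph contains disjoint copies of these trees such that $T_v$ is rooted at $v$ and all non-root vertices lie in $W$.
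\end{lemma}

\begin{proof}
Start with the roots and add one vertex at a time. Let $I\subseteq W$ be the set of vertices used so far, and let $\chi(x)$ be the number of children already attached to $x$, which is $0$ if $x$ is unused. We maintain the condition
\[
\sigma(X):=|\Gamma(X)\setminus I|-\sum_{x\in X}(4-\chi(x))\ge0\qquad\text{for all }X\subseteq S\cup W,\ |X|\le2b.
\]
It holds initially. Call such a set $X$ critical if $\sigma(X)=0$. As $\sigma(X)\ge|X|-|I|$, critical sets have size at most $b$. Since $\sigma$ is submodular, the union of two critical sets is therefore critical.

Suppose that $v$ needs another child, so $\chi(v)<4$. Let $X^*$ be the union of all critical sets not containing $v$. It is critical (possibly empty). Since $\sigma(X^*\cup\{v\})\ge0$, there is a vertex $y\in\Gamma(\{v\})\setminus(I\cup\Gamma(X^*))$. Attach $y$ to $v$. This lowers $\sigma(X)$ only if $v\notin X$ and $y\in\Gamma(X)$, and then only by one. No such $X$ is critical, so the condition is preserved.
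\end{proof}

\subsection{Typical Properties}

\begin{definition}
A graph on $n$ vertices is \textbf{$(k,\alpha)$-typical} if
\begin{itemize}
\item[(T1)] every set $X$ of at most $\alpha n$ vertices spans at most $k|X|/100$ edges, and
\item[(T2)] any two disjoint sets of at least $\alpha n$ vertices are joined by an edge.
\end{itemize}
Given $k,s\in\N$, a vertex is \textbf{low} if its degree is less than $3k$. A vertex is \textbf{exceptional} if its degree exceeds $k^2$, or if the ball of radius $2s+4$ around it contains more than $s$ low vertices. The set of exceptional vertices is denoted by $X_0$.
\end{definition}

\begin{lemma}\label{lem:typical}
For all $s\in\N$ and $\eps\in(0,1)$ there are $\eta,\alpha\in(0,1)$ and $d_1$ such that a.a.s.\ the following holds for all $m$ with $d_1\le d\le2\ln n$. With $k=\lceil\eta\lfloor d\rfloor\rceil$, the graph $\G(n,m)$ is $(k,\alpha)$-typical and
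\[
2|X_0|\le ne^{-(s+1-\eps)d}\le\alpha n.
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1/8)$ with $4\eta(s+1)\ln\frac{e}{4\eta}\le\eps/4$. Put $\beta=\eta/100$ and $\alpha=\beta/e^2$, and let $d_1$ be a sufficiently large integer. With $j=\lfloor d\rfloor$, we may assume by~\eqref{eq:sandwich} that $H_{j-1}\subseteq\G(n,m)\subseteq H_{j+2}$.

For $1\le i\le\alpha n$, let $\theta_i=ei/(\beta n)\le1/e$. The probability that some $i$-set spans at least $\beta ji$ edges of $H_{j+2}$ is at most
\[
\Big(\frac{en}{i}\Big)^i\theta_i^{\beta ji}=\Big(\frac{e^2}{\beta}\,\theta_i^{\beta j-1}\Big)^i\le\theta_i^{\,i}\le\theta_i e^{1-i}.
\]
The sum over $i$ and $j$ is $O(\ln n/n)$, which gives (T1). Property (T2) is preserved by adding edges, and it fails for $H_{d_1-1}$ with probability at most $4^ne^{-\alpha^2(d_1-1)n}=o(1)$.

Let $Y_j$ be the number of vertices $v$ that have degree more than $k^2$ in $H_{j+2}$, or are within distance $2s+4$ in $H_{j+2}$ of $s+1$ vertices that are low in $H_{j-1}$. Then $|X_0|\le Y_j$. The first alternative has probability $e^{-\Omega(j^2)}$. In the second, $v$ lies in a subtree of $H_{j+2}$ with at most $T=(s+1)(2s+4)+1$ vertices, of which $s+1$ have fewer than $3k\le4\eta j$ neighbours outside the tree in $H_{j-1}$. For a given tree, these numbers of neighbours are binomial with means in $[j-2,j]$, and are independent of each other and of the presence of the tree. So the second alternative has probability at most
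\[
O(j^T)\Big(e^{2-j}\Big(\frac{e}{4\eta}\Big)^{4\eta j}\Big)^{s+1}.
\]
Thus $\E Y_j\le ne^{-(s+1-\eps/3)j}$, and Markov's inequality gives
\[
\Pr\big(Y_j>ne^{-(s+1-\eps/2)j}\big)\le e^{-\eps j/6}\qquad(d_1\le j\le2\ln n).
\]
For each fixed $j$, the left side tends to $0$ by local convergence. By dominated convergence, so does its sum over $j$. Finally, $2e^{-(s+1-\eps/2)j}\le e^{-(s+1-\eps)d}\le\alpha$, because $d_1$ is large.
\end{proof}

Next we count tails. Let
\[
\mu(d)=nd^3\min\{d,1\}e^{-3d}\qquad\text{and}\qquad\tau^*=\tfrac13\ln n+\tfrac56\ln\ln n .
\]

\begin{lemma}\label{lem:tails}
There is an absolute constant $\gamma>0$ such that a.a.s.\ the following hold for all $m$.
\begin{enumerate}
\item If $d\le2n^{-0.24}$, then every component of $\G(n,m)$ is a tree on at most five vertices.
\item If $n^{-0.24}\le d\le1$, then at most $\mu(d)/\gamma$ vertices lie in components of order at least five.
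\item If $n^{-0.24}\le d\le\tau^*+1$, then $t(\G(n,m))\ge\gamma\mu(d)$.
\item No edge with label greater than $\tau^*$ creates a new tail.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), by~\eqref{eq:sandwich} it suffices to consider $H_\tau$ with $\tau=8n^{-0.24}$. Its expected numbers of six-vertex subtrees and of cycles are $O(n\tau^5)$ and $O(\tau^3)$, and both are $o(1)$.

For (ii) and (iii), consider the checkpoints $\tau_i\in[n^{-0.24}/2,\tau^*+1]$. The numbers $\mu(\tau_i)$ grow at least geometrically while $\tau_i\le1$, and decay at least geometrically once $\tau_i\ge2$. Hence
\begin{equation}\label{eq:sum}
\sum_i\frac1{\mu(\tau_i)}=O\big(n^{-0.04}+(\ln n)^{-1/2}\big)=o(1).
\end{equation}
Also $\mu(d)=\Theta(\mu(\tau_i))$ for $\tau_i\le d<\tau_{i+1}$.

Let $\tau_i\le1$. The number of five-vertex subtrees of $H_{\tau_{i+2}}$ has mean $\Theta(n\tau_i^4)=\Theta(\mu(\tau_i))$. Its variance is $O(n\tau_i^4)$, because two such trees with a common edge form a connected graph on between five and eight vertices. Every vertex counted in (ii) lies in a five-vertex subtree. So (ii) follows from Chebyshev's inequality, \eqref{eq:sum} and~\eqref{eq:sandwich}.

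For (iii), split $[n]$ into nearly equal parts $V_1,V_2,V_3$. Let $W$ be the set of vertices of $V_2$ that have a neighbour in $V_3$ in $H_{\tau_{i-1}}$. By Chernoff's bound, $|W|=\Omega(n\min\{\tau_i,1\})$ with probability $1-o(1/n)$. Condition on such a set $W$. Let $Y$ count the triples $(x,y,z)$ of distinct vertices of $V_1$ such that, for some $w\in W$, the edges $xy,yz,zw$ lie in $H_{\tau_{i-1}}$ and are the only edges of $H_{\tau_{i+2}}$ meeting $\{x,y,z\}$. These triples give $Y$ distinct tails in every graph between $H_{\tau_{i-1}}$ and $H_{\tau_{i+2}}$. A given triple is counted with probability
\[
q=|W|(\tau_{i-1}/n)^3(1-\tau_{i+2}/n)^{3n-9},
\]
so $\E Y=\Omega(\mu(\tau_i))$. Two distinct triples with a common vertex are never both counted. Two disjoint triples are both counted with probability $q^2(1-\tau_{i+2}/n)^{-9}$. By Chebyshev's inequality,
\[
\Pr(Y<\E Y/2)=O\big(1/\mu(\tau_i)+\ln n/n\big),
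\]
and (iii) follows from~\eqref{eq:sum} and~\eqref{eq:sandwich}.

Finally, if a new edge makes $xyzw$ a tail, then it is one of $xy,yz,zw$, or it is the second edge at $w$. Integrating over its label $\tau$, the expected number of tails created after $\tau^*$ is at most
\[
\int_{\tau^*}^n\Big(3n^4\Big(\frac\tau n\Big)^2\Big(1-\frac\tau n\Big)^{3n-9}+n^5\Big(\frac\tau n\Big)^3\Big(1-\frac\tau n\Big)^{4n-14}\Big)\frac{\mathrm d\tau}{n}.
\]
This is $O(n(\tau^*)^2e^{-3\tau^*})=O((\ln n)^{-1/2})$, which proves (iv).
\end{proof}

\section{The proofs of the main results}\label{sec:proof}

\subsection{Big Picture}

The lower bounds hold for every graph (Subsection~\ref{sec:lower}). For the upper bounds we need a protocol that works when the degrees are bounded. A vertex can reach any prescribed weight $h$ by emptying a suitable tree with $h$ vertices and maximum degree at most $5$ (Subsection~\ref{sec:trees}). In an expanding graph, we assign target weights to a small dominating set so that they increase along paths to a root. We keep the \emph{sum} of the targets below a small multiple of $n$, so there is room to give each of these vertices its own tree. All other weight then flows to the root (Subsection~\ref{sec:core}). The clusters are handled before this stage, by imitating optimal plays with the help of nearby vertices (Subsection~\ref{sec:low}). The last two subsections apply all this to the random graph process.

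\subsection{Lower Bounds}\label{sec:lower}

The first claim rests on the argument for cuts of degree-two vertices in~\cite{JRWW}. Let $c'(G)$ be the number of components of $G$ in which every vertex lies on a tail.

\begin{claim}\label{claim:lower}
Every graph $G$ satisfies
\[
a_u(G)\ge c(G)+t(G)/2\qquad\text{and}\qquad a_u(G)\ge c(G)+t(G)-c'(G).
\]
\end{claim}

\begin{proof}
Regard the units as distinguishable, and let each vertex give away its own unit last. Let $xyzw$ be a tail. We show that the unit of $x$ never shares a vertex with a unit from outside $\{x,y,z,w\}$.

This is clear until the first move involving $z$. Just before that move $z$ has weight $1$, so the sender has weight $1$, sends its own unit, and becomes empty. If the sender is $y$, $z$ or $w$, then the set $\{x\}$, $\{x,y\}$ or $\{x,y,z\}$, respectively, is cut off for good. This set holds the unit of $x$, and it holds only units from $\{x,y,z,w\}$.

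The leaf of a tail lies on no other tail. So a component with $r$ tails retains at least $r$ non-empty vertices, and at least $r+1$ if one of its vertices lies on no tail. This gives the second inequality. If $r\le1$, such a vertex exists, because in a tail $xyzw$ the vertex $w$ has a neighbour outside the tail. If $r\ge2$, then $r\ge1+r/2$. This gives the first inequality.
\end{proof}

\begin{claim}\label{claim:Lambda}
Every graph $G$ satisfies $a_u(G)\ge\Lambda_{s,\ell}(G)$ for all $s$ and $\ell$.
\end{claim}

\begin{proof}
A sequence of moves in $G$ induces a play on the pattern of each cluster $Q$. Copy the moves along edges meeting $Q$, and record the effect of any other move on a free vertex by adding or removing a unit. If such a move empties a free vertex, omit the removal; this is harmless, since the vertex is never used again. The play gives the same final weights on $Q$. The clusters are disjoint, so the claim follows.
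\end{proof}

\subsection{Building a Prescribed Weight}\label{sec:trees}

Let $v_0v_1\ldots v_r$ be a path whose weights satisfy $0<w_0\le w_1<w_2<\dots<w_r$. Then a unit can be \textbf{carried} from $v_0$ to $v_r$, one edge at a time, with no net change at the other vertices. The next claim is the observation on ascending trees from~\cite{JRWW}.

\begin{claim}\label{claim:ascend}
Let $\rho\in S\subseteq V'$, where $V'$ is a set of vertices of a weighted graph. Suppose that each vertex of $S\setminus\{\rho\}$ has a strictly heavier neighbour in $S$, and that each non-empty vertex of $V'\setminus S$ has a neighbour in $S$ that is at least as heavy. Then moves within $V'$ can bring all the weight of $V'$ to $\rho$.
\end{claim}

\begin{proof}
From every vertex of $S$, a path in $S$ with strictly increasing weights leads to $\rho$. Carry all units of $V'\setminus S$ to $\rho$. Then do the same for the vertices of $S\setminus\{\rho\}$, lightest first.
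\end{proof}

The next claim is a variant of the construction in~\cite[Theorem 3.1]{JRWW}, arranged to give a tree of every order.

\begin{claim}\label{claim:tree}
For every $h\in\N$ there is a rooted tree $F_h$ on $h$ vertices, each with at most four children, whose whole weight can be moved to its root.
\end{claim}

\begin{proof}
Take the infinite binary tree whose \textbf{nodes} are the finite words over $\{0,1\}$, and give each node $u$ two further children $u'$ and $u''$, which are leaves. Let $F_h$ consist of the first $h$ vertices in a breadth-first order.

Say that we are in state $r$ if the root has weight at least $r+1$, each node at depth $i\in[1,r]$ has weight $r+1-i$, the leaves at depth at most $r$ are empty, and no deeper vertex has been used. We start in state $0$. To pass from state $r$ to state $r+1$, we give one unit to each node $v$ of depth $i\le r$, in order of increasing depth. If $i=r$, the unit comes from $v'$. If $i<r$, it comes from $u''$, where $u=v10^{r-i-1}$. Distinct nodes $v$ give distinct words $u$. The unit can be carried to $v$, because the nodes on the path still have their old weights. The only leaf at depth $r+1$ not yet used is $(0^r)''$, and we carry its unit to the root.

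Let $r$ be largest such that $F_h$ contains all vertices of depth at most $r$. Reach state $r$, and apply Claim~\ref{claim:ascend} to $F_h$, with $S$ the set of nodes of depth at most $r$.
\end{proof}

\subsection{Acquisition Protocol on the Expanding Part}\label{sec:core}

\begin{claim}\label{claim:core}
Let $\alpha\in(0,1)$ and $B\in\N$, and let $k$ be sufficiently large in terms of $\alpha$ and $B$. Let $G$ be a weighted $(k,\alpha)$-typical graph on $n$ vertices, and let $U\subseteq V'\subseteq V(G)$. Suppose that
\begin{enumerate}
\item each vertex of $V'$ has weight at most $B$ and at least $k$ neighbours in $U$;
\item each vertex of $U$ has weight $1$ and degree at most $k^2$.
\end{enumerate}
Then moves within $V'$ can leave at most one non-empty vertex in $V'$.
\end{claim}

\begin{proof}
We may assume that $V'\ne\emptyset$, so $n>k$. Implicit constants in this proof depend only on $\alpha$ and $B$.

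\smallskip\noindent\emph{Step 1: splitting $U$.} We reserve sets with the Local Lemma, as is common in embedding problems (see, for example,~\cite{PS}). Put each vertex of $U$ into $A$ or $W$ independently and uniformly. For each $v\in V'$, fix $k$ neighbours in $U$. The event that $A$ or $W$ gets fewer than $k/3$ of them has probability at most $2e^{-k/54}$, and it is mutually independent of all but at most $k^3$ other such events. So there is a partition $U=A\cup W$ in which each vertex of $V'$ has at least $k/3$ neighbours in each part. For this partition,
\begin{equation}\label{eq:expand}
\begin{gathered}
\text{if $X\subseteq V'$ and $|X|\le\alpha n/6$, then each of $A$ and $W$ contains}\\
\text{at least $5|X|$ vertices with a neighbour in $X$.}
\end{gathered}
\end{equation}
Otherwise $X$ and its neighbours in one part would form a set of fewer than $6|X|$ vertices spanning at least $k|X|/6$ edges, contrary to (T1).

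By (T1), every component of $G[A]$ has more than $\alpha n$ vertices, so $G[A]$ is connected by (T2). By~\eqref{eq:expand}, every ball of radius $j$ in $G[A]$ has at least $\min\{5^j,\alpha n/6\}$ vertices. In particular, there are at most $6/\alpha$ disjoint balls of radius $\lceil\log_5n\rceil$, so $G[A]$ has diameter $O(\ln n)$.

\smallskip\noindent\emph{Step 2: a sequence of sparser and sparser sets.} Select each vertex of $A$ independently with probability $k^{-1/2}$. Then, for each vertex of $V'$ with no selected neighbour, add one of its neighbours in $A$. Taking expectations, we find a set $D_0\subseteq A$ that contains a neighbour of every vertex of $V'$ and satisfies
\[
|D_0|\le n\big(k^{-1/2}+e^{-\sqrt k/3}\big)\le2nk^{-1/2}.
\]
For $j\ge1$, let $D_j$ be a maximal subset of $D_{j-1}$ whose pairwise distances in $G[A]$ exceed $2j$. Stop at the first index $J$ for which $D_J$ consists of a single vertex $\rho$. Then $J=O(\ln n)$. The balls of radius $j$ around the vertices of $D_j$ are disjoint, so
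\begin{equation}\label{eq:nets}
|D_j|\le\min\{2nk^{-1/2},\,n5^{-j}\}+6/\alpha\le2nk^{-1/4}2^{-j}+6/\alpha,
\end{equation}
where we bounded the minimum by the geometric mean.

\smallskip\noindent\emph{Step 3: target weights.} Let $h_j=B+j(j+1)$, so that $h_j-h_{j-1}=2j$. For $1\le j\le J$ and $v\in D_{j-1}\setminus D_j$, the maximality of $D_j$ gives a path $v=v_0,v_1,\dots,v_r$ in $G[A]$ with $v_r\in D_j$ and $1\le r\le2j$. Offer the value $h_{j-1}+i$ to $v_i$ for each $0\le i<r$. All these values are less than $h_j$. Finally, offer $h_J$ to $\rho$. Let $S\subseteq A$ be the set of vertices that receive an offer, and let $h(v)$ be the largest offer made to $v$.

Each vertex of $D_j$ receives an offer of at least $h_j$. In particular, $D_0\subseteq S$, and $h\ge B$ on $D_0$. Moreover, each $v\in S\setminus\{\rho\}$ has a neighbour in $S$ with a larger value of $h$, namely the next vertex on a path that made the largest offer to $v$. By~\eqref{eq:nets},
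\[
b:=\sum_{v\in S}h(v)\le h_J+\sum_{j=1}^J2j\,h_j|D_{j-1}|=O\big(nk^{-1/4}+\ln^4n\big).
\]
Since $n>k$ and $k$ is large, $b\le\alpha n/12$.

\smallskip\noindent\emph{Step 4: the moves.} By~\eqref{eq:expand} and Lemma~\ref{lem:FP}, there are disjoint copies of the trees $F_{h(v)}$, $v\in S$, with $F_{h(v)}$ rooted at $v$ and all non-root vertices in $W$. All their vertices have weight $1$. Use Claim~\ref{claim:tree} to move the weight of each tree to its root. Now each $v\in S$ has weight exactly $h(v)$. Every other vertex of $V'$ has weight at most $B$ and a neighbour in $D_0$. Claim~\ref{claim:ascend} completes the proof.
\end{proof}

\subsection{Dealing with Vertices of Low Degree}\label{sec:low}

We first bound the length of an optimal play. It is important that the bound does not depend on $\ell$.

\begin{claim}\label{claim:K}
For each $s$ there is $K=K(s)\in\N$ such that, for every $\ell$, the cost of every cluster with at most $s$ vertices is attained by a play of at most $K$ steps.
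\end{claim}

\begin{proof}
A pattern is determined by the graph on $Q$ and the vector $(n_I)_{\emptyset\ne I\subseteq Q}$, where $n_I$ is the number of free vertices with neighbourhood $I$. Plays and cost make sense for every vector of non-negative integers, and a play remains valid when free vertices are added. Fix one of the finitely many graphs on at most $s$ vertices, and an integer $0\le r\le s$. By Dickson's lemma~\cite{D}, any set of non-negative integer vectors of a fixed dimension has finitely many coordinatewise minimal elements. Apply this to the vectors of cost at most $r$, and choose an optimal play for each minimal one. Any $K$ bounding the lengths of the finitely many chosen plays will do.
\end{proof}

From now on, given $s$, we set
\[
\ell=s\big(1+K(2K+2)\big).
\]

\begin{claim}\label{claim:upper}
Let $s\in\N$ and $\alpha\in(0,1)$, and let $k$ be sufficiently large in terms of $s$ and $\alpha$. If $G$ is a $(k,\alpha)$-typical graph on $n$ vertices with $2|X_0|\le\alpha n$, then
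\[
a_u(G)\le\Lambda_{s,\ell}(G)+1+2|X_0|.
\]
\end{claim}

\begin{proof}
Take $k\ge\ell$, so that every small vertex is low. Let $L$ be the set of low vertices, and call a low vertex \textbf{medium} if it is not small. Call a cluster \textbf{regular} if it contains a non-exceptional vertex $v$. Such a cluster has at most $s$ vertices, since otherwise $s+1$ of them would lie within distance $2s$ of $v$. Hence all its vertices are within distance $2s-2$ of $v$.

For each regular cluster, fix an optimal play of at most $K$ steps. It uses at most $K$ free vertices, and no weight in it exceeds $K+1$. Note that the patterns of distinct clusters are vertex-disjoint. Call a vertex \textbf{active} if it is a free vertex used in one of these plays, or if it is medium and non-exceptional. An active vertex is not small, and it is within distance $2s-1$ of a non-exceptional vertex.

\smallskip\noindent\emph{Step 1: choosing helpers.} We give each active vertex $w$ the following $2K+1$ \textbf{helpers}: $K$ neighbours of $w$, called its \textbf{donors}; one more neighbour $w^*$ of $w$; and $K$ neighbours of $w^*$, called the donors of $w^*$. All helpers are to be distinct, and neither low nor active. We choose them one at a time. Let $Z$ consist of the active vertices and the helpers chosen so far.

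Assign each vertex of $L\cup Z$ to a low vertex as follows. A free vertex used in a play is assigned, with its helpers, to one of its neighbours in the cluster. Every other low vertex is assigned, with its helpers if it has any, to itself. Each low vertex receives at most $1+K(2K+2)$ vertices, all within distance $3$ of it. Therefore, at every stage,
\begin{equation}\label{eq:few}
\begin{gathered}
\text{a vertex with at most $s$ low vertices within distance $4$}\\
\text{has at most $\ell$ neighbours in $L\cup Z$.}
\end{gathered}
\end{equation}
This applies to every vertex within distance $2s$ of a non-exceptional vertex, and so to $w$ and $w^*$. Both have degree greater than $\ell$, so the next helper can always be chosen.

\smallskip\noindent\emph{Step 2: imitating the plays.} Each $w^*$ first takes the units of its donors and reaches weight $K+1$. Now perform the chosen plays in $G$. When a play adds a unit to $w$, take it from an unused donor of $w$. When it removes a unit from $w$, move that unit to $w^*$. Afterwards, move all the remaining weight of each active vertex $w$ to $w^*$. These moves are legal, because the weight of $w$ never exceeds $K+1$.

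An active vertex receives at most $K$ units in total, so all weights in $Z$ are now at most $B:=2K+2$. Vertices outside $L\cup Z$ still have weight $1$. The non-exceptional medium vertices are empty, and the non-exceptional small vertices lie in regular clusters. So at most $\Lambda_{s,\ell}(G)$ vertices of $L\setminus X_0$ are non-empty.

\smallskip\noindent\emph{Step 3: the rest of the graph.} Start with $X=X_0$, and repeatedly add to $X$ any vertex with at least $k$ neighbours in $X$. The final set satisfies $|X|\le2|X_0|$. This is clear if $X_0=\emptyset$. Otherwise, after $|X_0|$ additions we would have a set of $2|X_0|\le\alpha n$ vertices spanning at least $k|X_0|$ edges, contrary to (T1).

Let $V'=V(G)\setminus(L\cup X)$ and $U=V'\setminus Z$. A vertex of $V'$ has degree between $3k$ and $k^2$. It has fewer than $k$ neighbours in $X$ and, by~\eqref{eq:few}, at most $\ell\le k$ neighbours in $L\cup Z$. So it has at least $k$ neighbours in $U$. By Claim~\ref{claim:core}, we can leave at most one non-empty vertex in $V'$. Adding the contributions of $L\setminus X$, $V'$ and $X$ gives the claim.
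\end{proof}

For $s=3$, the costs are easy to bound by hand. Let $c_3(G)$ be the number of components of $G$ with at most three vertices.

\begin{claim}\label{claim:three}
Every graph $G$ satisfies $\Lambda_{3,\ell}(G)\le c_3(G)+t(G)$.
\end{claim}

\begin{proof}
Let $Q$ be a cluster with $|Q|\le3$. A vertex of $Q$ with a non-empty free neighbour can be emptied, since that neighbour can first be made heavy enough. Consider a component $Q'$ of $G[Q]$.

If $Q'$ has no free neighbour, then it is a component of $G$, and its weight can be gathered on one vertex. If every vertex of $Q'$ is within distance $2$ of a free vertex, then each vertex at distance $2$ passes its unit to a neighbour at distance $1$, and $Q'$ can be emptied. No free vertex is emptied in doing so.

In the remaining case, $Q'=Q$ is a path $xyz$ with $\deg(x)=1$ and $\deg(y)=2$, and $z$ has a free neighbour $w$. If $w$ is its only free neighbour, then $xyzw$ is a tail, and the cost is at most $1$. If $z$ has a second free neighbour $w'$, move the unit of $w'$ to $z$, the unit of $x$ to $y$, and then both units of $y$ to $z$. Finally, empty $z$ into $w$. In this case the cost is $0$.
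\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:local}}

For $d_0\le d\le2\ln n$, with $d_0$ large, Theorem~\ref{thm:local} follows from Lemma~\ref{lem:typical} and Claims~\ref{claim:Lambda} and~\ref{claim:upper}.

Stay in this range, take $s=3$, and write $a_u,c,t,\ldots$ for the parameters of $G=\G(n,m)$. As $m>n$, some component has more than three vertices, so $c_3+1\le c$. We also have $c'\le|X_0|$. Indeed, let $xyzw$ be a tail in a component counted by $c'$. A neighbour of $w$ other than $z$ lies on another tail, with leaf $x'$ say. Then $x,y,z,x'$ are four low vertices within distance $4$ of $w$, so $w$ is exceptional. Claims~\ref{claim:lower}, \ref{claim:upper} and~\ref{claim:three} now give
\begin{equation}\label{eq:chain}
c+t-|X_0|\le a_u\le c_3+1+t+2|X_0|\le c+t+2|X_0|.
\end{equation}
Together with Lemma~\ref{lem:typical}, this proves Theorem~\ref{thm:main}(ii) in this range. If $m\ge(\frac18+\eps)n\ln n$, then $ne^{-(4-\eps)d}<1$, so $X_0=\emptyset$. By~\eqref{eq:chain}, $a_u=c+t$ and $c=c_3+1$. Thus every component except the largest has at most three vertices and contributes $1$ to $a_u$. This proves (iii) in this range.

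At $m=\lceil\frac34n\ln n\rceil$, the graph is a.a.s.\ connected and has minimum degree at least $2$ (see~\cite{JLR}), so $a_u=1$ by what we have just proved. By monotonicity, $a_u=c=1$ and $t=0$ at all later steps. Together with Claim~\ref{claim:Lambda}, this settles both theorems for $d>2\ln n$.

It remains to prove Theorem~\ref{thm:main}(i). The lower bound is Claim~\ref{claim:lower}. For the upper bound, let $d_0\ge1$ be the constant in (ii) for $\eps=1/2$. We use Lemma~\ref{lem:tails} and the Example in the Introduction.
\begin{itemize}
\item If $d\le n^{-0.24}$, then the only components with $a_u>1$ are copies of $P_5$, so $a_u-c=t/2$.
\item If $n^{-0.24}\le d\le d_0$, then $a_u-c$ is at most the number of vertices in components of order at least five. This is at most $\mu(d)/\gamma$ for $d\le1$, and at most $n\le e^{3d_0}\mu(d)$ for $d\ge1$. Moreover, $\mu(d)\le t/\gamma$.
\item If $d_0\le d\le0.3\ln n$, then (ii) gives $a_u-c\le t+\mu(d)\le(1+1/\gamma)t$.
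\item If $d\ge0.3\ln n$, then $ne^{-3.5d}<1$, and (ii) gives $a_u-c=t$.
\end{itemize}
This completes the proofs of both theorems. \qed

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:hit}]
By Theorem~\ref{thm:main}(i), a.a.s.\ $a_u>c$ holds exactly when $t>0$. We apply the parts of Lemma~\ref{lem:tails} in turn. While $d\le2n^{-0.24}$, tails occur exactly in the components isomorphic to $P_5$, and such components persist. For $n^{-0.24}\le d\le\tau^*+1$ we have $t>0$. The graph $H_{\tau^*}$ a.a.s.\ falls in the latter range, and from then on $t$ does not increase. Hence a.a.s.\ $t>0$ exactly for $M_1\le m<M_2$.

For the given $p$, let $t'$ count the paths $xyzw$ of $\G(n,p)$ with $\deg(x)=1$ and $\deg(y)=\deg(z)=2$. For fixed $r$, the expected number of ordered $r$-tuples of vertex-disjoint such paths is
\[
(1+o(1))\big(n^4p^3e^{-3np}\big)^r=(e^{-3\xi}/27)^r+o(1).
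\]
Two distinct paths of this kind that meet either share only their last vertex, or lie in a component that is a path on $i\in\{4,5,6\}$ vertices. A shared last vertex costs a factor $O(1/n)$ in the count. A path component carries just two of our paths and contributes a factor $O(n(np)^{i-1}e^{-inp})=o(1)$. So the remaining $r$-tuples contribute $o(1)$ to the $r$th factorial moment, and $t'$ converges in distribution to $\Po(e^{-3\xi}/27)$. A.a.s.\ no component is isomorphic to $P_4$, and then $t=t'$.

The graph $H_{np}$ a.a.s.\ has $pn^2/2+o(n)\sim\frac16n\ln n$ edges, so Theorem~\ref{thm:main}(iii) gives $a_u(\mathcal C)=1+t$ a.a.s. The limit law for $M_2$ follows from the same edge count and the first paragraph, because $\exp(-e^{-3\xi}/27)$ is continuous in $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Share the cost of each cluster with at most $s$ vertices equally among its vertices. By local convergence, $\Lambda_{s,\ell}(H_d)/n$ converges in probability to the expected share $f_s(d)$ of the root of a $\Po(d)$ Galton--Watson tree.

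In this tree, a non-root vertex is small with probability $q=e^{-d}\sum_{i<\ell}d^i/i!$. If the root lies in a cluster $Q$ with $|Q|\le s$, there are finitely many possibilities for its rooted pattern. The probability of each is a constant times a product over its vertices. A vertex of $Q$ with $i$ children contributes $d^ie^{-d}$. A free vertex with $i$ children in $Q$ must have no other small child and at least $\ell-i$ children that are not small, so it contributes
\[
d^ie^{-dq}\Pr\big(\Po(d-dq)\ge\ell-i\big)=d^i\Big(e^{-dq}-e^{-d}\sum_{0\le a<\ell-i}\frac{(d-dq)^a}{a!}\Big).
\]
Thus $f_s(d)$ is $e^{-d}$ times a polynomial in $d$, $e^{-d}$ and $e^{-dq}$. Expanding $e^{-dq}$ in powers of $dq$, we find polynomials $\pi_{j,s}$ such that, as $d\to\infty$,
\[
f_s(d)=\sum_{j=1}^s\pi_{j,s}(d)e^{-jd}+O\big(d^{O(1)}e^{-(s+1)d}\big).
\]
The graph $H_d$ a.a.s.\ has average degree $d+o(1)$. So Theorem~\ref{thm:local} with $\eps=1/4$ gives the stated estimate, with $\pi_{j,s}$ in place of $\pi_j$. Comparing the estimates for $s$ and $s+1$ as $d\to\infty$ shows that $\pi_{j,s}$ does not depend on $s$.

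Finally, local convergence (see also~\cite{ER}) gives, in probability,
\[
\frac{c(H_d)}n\to\sum_{i\ge1}\frac{i^{i-2}}{i!}\,d^{i-1}e^{-id}\qquad\text{and}\qquad\frac{t(H_d)}n\to d^3e^{-3d}(1-e^{-d}).
\]
By Theorem~\ref{thm:main}(ii), the polynomials $\pi_1,\pi_2,\pi_3$ are the coefficients of $e^{-d},e^{-2d},e^{-3d}$ in the sum of these two limits, namely $1$, $d/2$ and $d^3+d^2/2$.
\end{proof}

\end{document}
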